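\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OK}{\mathcal{O}_{\kk}}
\newcommand{\Disc}{D_{\kk}}
\newcommand{\dinv}{\mathfrak{d}_{\kk}^{-1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hlf}[2]{\langle #1,#2\rangle}
\newcommand{\form}{\langle\cdot,\cdot\rangle}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Dg}{D_{\ell,\Gamma}}
\newcommand{\Ue}{U_\epsilon(\ell)}
\newcommand{\Lcal}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

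\title{Local Heegner Divisors for Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short proof of the torsion criterion, with a correction}
\KOMAoptions{abstract=on}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the criterion for a local Heegner divisor
to be torsion in the Picard group at a cusp of a unitary modular variety of
signature $(1,n+1)$, $n\geq 1$. It uses one theta function of one variable and
one commutator in the Heisenberg group. The criterion stated by Hofmann needs a
correction: his equation is sufficient, but explicit examples show that it is
not necessary. We prove, under the same hypotheses, that its hermitian part is
necessary and sufficient.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and statement of results}

Near the boundary of a modular variety, a Heegner divisor is cut out by an
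explicit infinite product, a \emph{local Borcherds product}. The way this product
transforms determines the class of the divisor in the local Picard group.
Bruinier and Freitag \cite{BF} developed this idea for orthogonal groups. Hofmann
\cite{Hof} carried it over to unitary groups, and his main theorem
\cite[Theorem 3.1]{Hof} is a criterion for the class to be torsion.

The purpose of this paper is to give a simpler proof. One implication of that
theorem is false as printed, so the printed equivalence cannot be proved. We
prove the other implication in full, and we prove the corrected equivalence with
no additional hypotheses.

Let $\kk$ be an imaginary quadratic field of discriminant $\Disc$. Let $L$ be an
even hermitian lattice over $\OK$ of signature $(1,n+1)$, $n\geq1$, with form
$\form$, and put $q(x)=\hlf{x}{x}$. Let $\Gamma$ be a unitary modular group. To a
cusp $\ell$ are attached a negative definite lattice $D$ of rank $n$, spanning a
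complex space $W_\CC$, a Heisenberg group $\Gamma_\ell\subset\Gamma$ with
translation lattice $\Dg\subset D$, and neighborhoods $\Ue$. The local Heegner
divisors $\HH_\ell(\beta,m)$ are indexed by negative rational numbers $m$ and by
the elements $\beta$ of a subgroup $\Lcal\subset L'/L$, which comes with a
homomorphism $\pi\colon\Lcal\to D'/D$. The definitions are recalled in sections
\ref{sec:setup} and \ref{subsec:heegner}.

Consider a finite linear combination
\begin{equation}\label{eq:H}
\HH=\frac12\sum_{\beta\in\Lcal}\ \sum_{\substack{m\in\Z+q(\beta)\\ m<0}}
c(\beta,m)\,\HH_\ell(\beta,m),\qquad c(\beta,m)=c(-\beta,m)\in\Z .
\end{equation}
For $0\neq\lambda\in D'$ set $c_\lambda=\sum_{\pi(\beta)=\lambda+D}c(\beta,q(\lambda))$.
These numbers vanish for almost all $\lambda$. They define a hermitian form $S$
and a symmetric $\CC$-bilinear form $B$ on $W_\CC$, and a rational number $r$:
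\[
S(x,y)=\sum_\lambda c_\lambda\hlf{x}{\lambda}\hlf{\lambda}{y},\quad
B(x,y)=\sum_\lambda c_\lambda\hlf{x}{\lambda}\hlf{y}{\lambda},\quad
r=\frac1n\sum_\lambda c_\lambda\,q(\lambda).
\]

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, the divisor $\HH$ is torsion in
$\Pic(\Gamma_\ell\backslash\Ue)$ if and only if $S=r\form$.
\end{theorem}

In \cite[Theorem 3.1]{Hof} it is asserted that $\HH$ is torsion if and only if
\begin{equation}\label{eq:printed}
\sum_\lambda c_\lambda\Bigl[\,2\Re\bigl(\hlf{t}{\lambda}\bigr)\hlf{t'}{\lambda}
-\frac{q(\lambda)}{n}\hlf{t'}{t}\Bigr]=0\qquad\text{for all }t,t'\in\Dg ,
\end{equation}
and that in this case the trace of $B$ over an orthonormal basis is zero. The
next theorem says exactly how much of this holds.

\begin{theorem}\label{thm:printed}
Equation \eqref{eq:printed} holds if and only if $\HH$ is torsion and $B=0$.
Further:
\begin{enumerate}
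\item[(a)] Equation \eqref{eq:printed} always implies that $\HH$ is torsion and
that $B$ has trace zero.
\item[(b)] If $\Disc\in\{-3,-4\}$ and $c(\xi\beta,m)=c(\beta,m)$ for all
$\xi\in\OK^\times$, then $B=0$, so that $\HH$ is torsion if and only if
\eqref{eq:printed} holds.
\item[(c)] For every $n\geq1$ and every $\kk$ with $\Disc<-4$, there are a lattice
$L$ and a torsion divisor $\HH$ for which both \eqref{eq:printed} and the trace
condition fail.
\end{enumerate}
\end{theorem}

The need for a correction can be seen without any theory: in Example
\ref{ex:zero}, equation \eqref{eq:printed} fails although $\HH$ is the zero
divisor.

The proof of Theorem \ref{thm:main} runs as follows. We normalize the local
products so that, up to roots of unity, their automorphy factors are given by a
hermitian form, which we call the \emph{type}. The product with divisor $2\HH$
has type $S$. A function without zeros and poles can only have a multiple of
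$\form$ as its type, and every rational multiple is the type of an exponential.
These facts give both directions at once. No group cohomology, Chern class or
compactification is needed.

The normalization is the classical one for theta functions
\cite[\S\S2--3]{Mum}. The link between local Borcherds products and Jacobi's theta
function was pointed out by Kudla \cite{Kud}, and a necessary condition at the
cusps of a ball quotient goes back to Looijenga \cite[Section 6]{Loo}. We return
to these sources in section \ref{subsec:relation}.

Section \ref{sec:setup} fixes the notation. Section \ref{sec:types} treats
functions without zeros and poles. In section \ref{sec:heegner} we construct the
products and prove the two theorems. Section \ref{sec:modular} restates the
criterion in terms of cusp forms.

\section{Hermitian lattices and the cusp}\label{sec:setup}

\subsection{Lattices}
We work under the standing assumptions of \cite{Hof}. Regard $\kk$ as a subfield
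of $\CC$ and put $\delta=i\sqrt{|\Disc|}$, so that the inverse different is
$\dinv=\delta^{-1}\OK$. Imaginary parts of elements of $\kk$ lie in $|\delta|\Q$.
We write $e(x)=\exp(2\pi i x)$.

The form $\form$ on $V=L\otimes_{\OK}\kk$ is linear in its first argument, and
$q(L)\subset\Z$. The dual lattice is
$L'=\{x\in V;\ \hlf{x}{L}\subset\dinv\}$. The group $\Gamma$ has finite index in
the subgroup of $\mathrm{SU}(L)$ acting trivially on $L'/L$. We fix isotropic
vectors $\ell\in L$ and $\ell'\in L'$ with $\hlf{\ell}{\ell'}=\delta^{-1}$, and set
\[
W=\ell^\perp\cap\ell'^\perp,\qquad D=L\cap W,\qquad W_\CC=W\otimes_\kk\CC .
\]
The dual of $D$ in $W$ is denoted by $D'$. If $x+\alpha\ell\in L$ with $x\in W$,
then pairing with $\ell'$ shows that $\alpha\in\OK$. Hence
\begin{equation}\label{eq:split}
L\cap\ell^\perp=D\oplus\OK\ell .
\end{equation}

\subsection{Neighborhoods of the cusp}
The symmetric domain consists of the positive lines in $V\otimes_\kk\CC$. Each of
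them has a unique generator $z$ with $\hlf{z}{\ell}=1$, which we write as
\[
z=-\delta\ell'+u\ell+w\qquad(u\in\CC,\ w\in W_\CC).
\]
(In the coordinates of \cite{Hof}, $u=-\delta\tau$ and $w=-\delta\sigma$.) Then
$\hlf{z}{z}=2\Re u+q(w)$, and the neighborhoods of the cusp are
\[
\Ue=\{(u,w);\ 2\Re u+q(w)>|\Disc|/\epsilon\}.
\]
They are convex, because $q$ is negative definite on $W_\CC$.

\subsection{The Heisenberg group}
For $h\in\Q$ and $t\in W$, let $[h,t]\in\mathrm{SU}(V)$ be the map
\[
v\longmapsto v+\hlf{v}{\ell}t-\hlf{v}{t}\ell
-\hlf{v}{\ell}\bigl(\tfrac12q(t)+\delta h\bigr)\ell .
\]
It acts on $\Ue$ by
\begin{equation}\label{eq:action}
[h,t]\colon\ (u,w)\longmapsto\bigl(u-\hlf{w+\tfrac t2}{t}-\delta h,\ w+t\bigr).
\end{equation}
Consequently, $\gamma=[h,t]$ and $\gamma'=[h',t']$ satisfy
\begin{equation}\label{eq:comm}
\gamma\gamma'=\bigl[\,2\Im\hlf{t'}{t}/|\delta|,\ 0\,\bigr]\,\gamma'\gamma .
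\end{equation}

Let $\Gamma_\ell$ be the group of all $[h,t]$ that lie in $\Gamma$. Every $[h,t]$
has a positive power $[jh,jt]$ in $\Gamma_\ell$. On the other hand, for
$[h,t]\in\Gamma_\ell$ the vector $[h,t]\ell'-\ell'$ lies in \eqref{eq:split}; so
$t\in D$, and $h\in\Z$ if $t=0$. Thus the vectors $t$ occurring in $\Gamma_\ell$
form a subgroup $\Dg$ of finite index in $D$, and the elements with $t=0$ are the
powers of a single element $[N,0]$, $N>0$. In particular $\Gamma_\ell$ is
finitely generated, and it acts freely and properly discontinuously on $\Ue$.

Divisors on the manifold $\Gamma_\ell\backslash\Ue$ are therefore the same as
invariant divisors on $\Ue$. Such a divisor is torsion in the Picard group
precisely when a positive multiple of it is the divisor of a
$\Gamma_\ell$-invariant meromorphic function.

\section{Local automorphy factors}\label{sec:types}

From now on $\fa$ denotes one of the lattices $\OK$ and $\dinv$ in $\CC$; Remark
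\ref{rmk:a} explains why we allow both. In either case $\OK\subset\fa=\bar\fa$,
and the area $A$ of $\CC/\fa$ lies in $|\delta|\Q$.

\begin{definition}
Let $G$ be a hermitian form on $W_\CC$. A meromorphic function $f\neq0$ on $\Ue$
has \emph{type} $G$ if for every $\gamma=[h,t]\in\Gamma_\ell$ there is a root of
unity $\chi(\gamma)$ with
\[
f(\gamma z)=\chi(\gamma)\exp\Bigl(\frac{\pi}{A}\,G(w+\tfrac t2,\,t)\Bigr)f(z).
\]
\end{definition}

Types add when functions are multiplied. If $f$ has type $0$, then $\chi$ is a
character, of finite order because $\Gamma_\ell$ is finitely generated. Hence a
positive power of $f$ is invariant.

\begin{lemma}\label{lem:units}
\textup{(i)} For $\rho\in\Q$, the function $\exp(-\pi\rho u/A)$ has type
$\rho\form$.

\textup{(ii)} If a holomorphic function without zeros on $\Ue$ has type $G$, then
$G=\rho\form$ for some $\rho\in\R$.
\end{lemma}

\begin{proof}
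Part (i) is read off from \eqref{eq:action}, with
$\chi([h,t])=e\bigl(\rho h|\delta|/(2A)\bigr)$.

For (ii), since $\Ue$ is convex, we can write the function as
$\exp(\frac\pi A\varphi)$ with $\varphi$ holomorphic. Then
\[
\varphi(\gamma z)-\varphi(z)=G(w+\tfrac t2,\,t)+C_\gamma
\]
with constants $C_\gamma\in i\R$. Applying this to $\gamma$ and $\gamma'$ in both
orders gives
\[
\varphi(\gamma\gamma'z)-\varphi(\gamma'\gamma z)=G(t',t)-G(t,t')=2i\Im G(t',t).
\]
By \eqref{eq:comm}, $\gamma\gamma'=[N,0]^j\gamma'\gamma$ with the integer
$j=2\Im\hlf{t'}{t}/(N|\delta|)$, so the left side equals $jC_{[N,0]}$. Therefore
$\Im G(t',t)=\rho\,\Im\hlf{t'}{t}$, where $\rho=C_{[N,0]}/(N\delta)$ is real. This
identity extends by $\R$-linearity from $\Dg$ to $W_\CC$. Replacing $t'$ by $it'$
gives the same identity for the real parts.
\end{proof}

\section{Local Heegner divisors and their products}\label{sec:heegner}

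\subsection{Local Heegner divisors}\label{subsec:heegner}
For $\lambda\in V$ of negative norm, let $\HH(\lambda)$ be the divisor of the
function $\hlf{z}{\lambda}$. If moreover $\lambda\in L'\cap\ell^\perp$, put
\[
\HH_\infty(\lambda)=\sum_{\alpha\in\fa}\HH(\lambda+\alpha\ell).
\]
Let $\Lcal$ be the group of classes $\beta\in L'/L$ that have a representative
$\dot\beta\in\ell^\perp$. Let $\pi(\beta)\in D'/D$ be the class of the
$W$-component of $\dot\beta$, and put
\begin{equation}\label{eq:Hbm}
\HH_\ell(\beta,m)=\sum_{\substack{\lambda\in\dot\beta+D\\ q(\lambda)=m}}
\HH_\infty(\lambda).
\end{equation}
This is a finite sum. By \eqref{eq:split}, neither $\pi(\beta)$ nor
$\HH_\ell(\beta,m)$ depends on the choice of $\dot\beta$.

\begin{rmk}\label{rmk:a}
For $\fa=\dinv$ these are the formulas of \cite[Section 3.1]{Hof}. There,
$\HH_\ell(\beta,m)$ is also described as the restriction to $\Ue$ of the sum of
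all $\HH(\lambda)$ with $\lambda\in\beta$ and $q(\lambda)=m$. For
$\epsilon\leq1/|m|$ that description gives \eqref{eq:Hbm} with $\fa=\OK$. Indeed,
if $z\in\Ue$ lies on $\HH(\lambda)$, the Cauchy--Schwarz inequality in $z^\perp$
yields $|\hlf{\lambda}{\ell}|^2\leq|m|/\hlf{z}{z}<1/|\Disc|$. So
$\hlf{\lambda}{\ell}=0$, and \eqref{eq:split} applies. Our proofs and examples
are valid for both readings.
\end{rmk}

\subsection{Normalized local Borcherds products}
We need the classical odd theta function of the lattice $\fa$. For completeness
we include its construction.

\begin{lemma}\label{lem:theta}
There is an entire function $\theta$, with simple zeros at the points of $\fa$
and no other zeros, such that
\begin{equation}\label{eq:theta}
\theta(x+\alpha)=\pm\exp\Bigl(\frac\pi A\,\bar\alpha\,(x+\tfrac\alpha2)\Bigr)\theta(x)
\qquad(\alpha\in\fa).
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under rescaling of the lattice, so let
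$\fa=\Z+\Z\zeta$ with $\Im\zeta=A$. The product
\[
p(x)=\sin(\pi x)\prod_{j\geq1}\bigl(1-e(j\zeta+x)\bigr)\bigl(1-e(j\zeta-x)\bigr)
\]
converges normally and has the required zeros. We have $p(x+1)=-p(x)$ and, by a
shift of the index, $p(x+\zeta)=-e(-x-\zeta/2)\,p(x)$. Since
$\bar\zeta=\zeta-2iA$, the function $\theta(x)=\exp\bigl(\pi x^2/(2A)\bigr)p(x)$
satisfies \eqref{eq:theta} for $\alpha=1$ and for $\alpha=\zeta$. The
$\alpha\in\fa$ for which \eqref{eq:theta} holds form a group: the exponent
obtained by combining the formulas for $\alpha$ and $\alpha'$ differs from the
one for $\alpha+\alpha'$ by $\pi i\,\Im(\bar\alpha\alpha')/A\in\pi i\Z$.
\end{proof}

Let $\lambda\in L'\cap\ell^\perp$ have negative norm. Then
$\hlf{z}{\lambda}=\hlf{w}{\lambda}+b$, with the constant
$b=-\delta\hlf{\ell'}{\lambda}\in\kk$. We define
\[
\Theta_\lambda(z)=\exp\Bigl(-\frac\pi A\,\bar b\,\hlf{w}{\lambda}\Bigr)\,
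\theta\bigl(\hlf{w}{\lambda}+b\bigr).
\]

\begin{proposition}\label{prop:product}
The function $\Theta_\lambda$ has divisor $\HH_\infty(\lambda)$ and type
$S_\lambda(x,y)=\hlf{x}{\lambda}\hlf{\lambda}{y}$.
\end{proposition}

\begin{proof}
The divisor is as stated, because
$\hlf{z}{\lambda+\alpha\ell}=\hlf{z}{\lambda}+\bar\alpha$ and $\bar\fa=\fa$. Let
$\gamma=[h,t]\in\Gamma_\ell$ and $\alpha=\hlf{t}{\lambda}$. As $\gamma$ acts
trivially on $L'/L$, the vector $\lambda-\gamma\lambda=\bar\alpha\ell$ lies in
$L$. Hence $\alpha\in\OK\subset\fa$. Now $\gamma$ adds $\alpha$ to
$\hlf{w}{\lambda}$, so \eqref{eq:theta} gives
\begin{align*}
\frac{\Theta_\lambda(\gamma z)}{\Theta_\lambda(z)}
&=\pm\exp\Bigl(\frac\pi A\bigl[\bar\alpha\,(\hlf{w}{\lambda}+b+\tfrac\alpha2)
-\bar b\alpha\bigr]\Bigr)\\
&=\pm\,e\Bigl(\frac{\Im(\bar\alpha b)}{A}\Bigr)
\exp\Bigl(\frac\pi A\,S_\lambda(w+\tfrac t2,\,t)\Bigr).
\end{align*}
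The number $\Im(\bar\alpha b)/A$ is rational, since $\bar\alpha b\in\kk$.
\end{proof}

\subsection{The main result}
We prove the criterion for arbitrary combinations of the divisors
$\HH_\infty(\lambda)$. No symmetry of the coefficients is required.

\begin{theorem}\label{thm:general}
Let $\mathbf{Z}=\sum a(\lambda)\HH_\infty(\lambda)$ be a finite sum over vectors
$\lambda\in L'\cap\ell^\perp$ of negative norm, with $a(\lambda)\in\Z$. Then
$\mathbf{Z}$ is torsion in $\Pic(\Gamma_\ell\backslash\Ue)$ if and only if
\[
\sum a(\lambda)S_\lambda=\rho\form,\qquad\text{where}\quad
\rho=\frac1n\sum a(\lambda)\,q(\lambda).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:product}, the function
$\Theta=\prod\Theta_\lambda^{a(\lambda)}$ has divisor $\mathbf{Z}$ and type
$G=\sum a(\lambda)S_\lambda$.

Suppose that $G=\rho\form$. As $\rho$ is rational, Lemma \ref{lem:units}(i) shows
that $\exp(\pi\rho u/A)\,\Theta$ has type $0$. A positive power of this function
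is invariant, so $\mathbf{Z}$ is torsion.

Conversely, let $M\mathbf{Z}$, with $M\geq1$, be the divisor of an invariant
meromorphic function $f$. Then $\Theta^M/f$ is holomorphic without zeros and has
type $MG$. By Lemma \ref{lem:units}(ii), $G=\rho'\form$ for a real number
$\rho'$. Take an orthogonal basis $e_1,\dots,e_n$ of $W_\CC$ with $q(e_j)=-1$.
Since $\sum_j S_\lambda(e_j,e_j)=-q(\lambda)$, we get
$-n\rho'=\sum_jG(e_j,e_j)=-n\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} to $\mathbf{Z}=2\HH$, expanded by \eqref{eq:Hbm}.
Both $S_\lambda$ and $q(\lambda)$ depend only on the $W$-component of $\lambda$,
which runs through $\pi(\beta)$ as $\lambda$ runs through $\dot\beta+D$. Hence
$\sum a(\lambda)S_\lambda=S$ and $\rho=r$.
\end{proof}

\subsection{Comparison with the criterion of Hofmann}
The proof of the criterion is complete. This subsection relates it to equation
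\eqref{eq:printed}.

\begin{proof}[Proof of Theorem \ref{thm:printed}]
Since $2\Re\hlf{t}{\lambda}=\hlf{t}{\lambda}+\hlf{\lambda}{t}$, the left side of
\eqref{eq:printed} equals
\[
B(t,t')+\bigl[S(t',t)-r\hlf{t'}{t}\bigr].
\]
It is $\R$-bilinear, so it vanishes on $\Dg$ if and only if it vanishes on
$W_\CC$. The first summand is linear in $t$ and the second is conjugate linear in
$t$, so the sum vanishes if and only if both summands do. With Theorem
\ref{thm:main}, this proves the first assertion and (a).

In case (b), choose a unit $\xi$ with $\xi^2\neq1$. We have
$c_{\xi\lambda}=c_\lambda$, and the substitution $\lambda\mapsto\xi\lambda$ gives
$B=\bar\xi^{\,2}B$. Hence $B=0$. Part (c) is Example \ref{ex:diag} below.
\end{proof}

In the examples, $L$ is the orthogonal sum of $D$ and the even unimodular lattice
$\OK\ell\oplus\OK\ell'$, so that $\Lcal=L'/L=D'/D$. The group $\Gamma$ is
arbitrary.

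\begin{example}\label{ex:diag}
Let $\Disc<-4$, and let $D$ have an orthogonal $\OK$-basis $e_1,\dots,e_n$ with
$q(e_j)=-1$. Take $\HH=\frac12\HH_\ell(0,-1)$. The vectors of norm $-1$ in $D$
are the $\pm e_j$. In coordinates,
\[
S(x,y)=2\sum_j x_j\bar y_j=-2\hlf{x}{y},\qquad r=-2,\qquad
B(x,y)=2\sum_j x_jy_j .
\]
Thus $\HH$ is torsion. Explicitly, it is the divisor of the function
$\exp(-\pi u/A)\prod_j\theta(w_j)$, which has type $0$. But $B$ has trace $2n$ in
the basis $e_1,\dots,e_n$, so \eqref{eq:printed} and the trace condition both
fail.
\end{example}

\begin{example}\label{ex:zero}
This example does not depend on Theorem \ref{thm:main}. Let $\Disc=-3$,
$\xi=e(1/3)$, and $D=\OK e_1$ with $q(e_1)=-2$. The vector
$\mu=e_1/(2\delta)\in D'$ has norm $-\frac16$, and by the triangle inequality it
is the only vector of this norm in $\mu+D$. Put $c(\pm\mu,-\frac16)=1$ and
$c(\pm\xi\mu,-\frac16)=-1$, and let all other coefficients be zero. Proportional
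vectors have the same orthogonal complement, and $\xi\fa=\fa$. So
\[
\HH=\HH_\infty(\mu)-\HH_\infty(\xi\mu)=0 .
\]
Yet the left side of \eqref{eq:printed} is
$2(1-\bar\xi^{\,2})\hlf{t}{\mu}\hlf{t'}{\mu}$, which is non-zero for all
$t,t'\neq0$.
\end{example}

\begin{example}
The correction is also needed for unimodular $L$, the case stated in the
introduction of \cite{Hof}. Let $\Lambda_1=E_8^3$ and let $\Lambda_2$ be the Leech
lattice, with scalar products written $x\cdot y$. There is a homomorphism
$\phi\colon\Lambda_1\to\Lambda_2$ with $\phi x\cdot\phi y=2\,x\cdot y$, see
\cite{LM}. Let $\sqrt{-2}$ act on $D=\Lambda_1\oplus\Lambda_2$ by the skew-adjoint
map $(x,y)\mapsto(-\phi^*y,\phi x)$. With the hermitian form determined by
$2\Re\hlf{x}{y}=-x\cdot y$, the lattice $D$ is even and unimodular, of rank $24$
over $\Z[\sqrt{-2}]$. The form is real on $\Lambda_1$, and $\Lambda_1$ spans
$W_\CC$ over $\CC$.

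Take $\HH=\frac12\HH_\ell(0,-1)$. The vectors of norm $-1$ are the $720$ roots of
$\Lambda_1$, and $\sum_\lambda(x\cdot\lambda)(\lambda\cdot y)=60\,x\cdot y$ on
$\Lambda_1$. Hence $r=-30$, and both $S$ and $B$ agree with $-30\form$ on
$\Lambda_1$. So $\HH$ is torsion, while $B\neq0$.
\end{example}

\begin{rmk}
The discrepancy comes from \cite[Lemma 2.1]{Hof}. According to that lemma, the
integral bilinear forms considered there give torsion classes in
$\mathrm{H}^2(\Gamma_\ell,\Z)$ only if they are proportional to $\Im\form$. But
every symmetric integral bilinear form $s$ on $\Dg$ gives a torsion class, because
\[
2s(t,t')=s(t+t',t+t')-s(t,t)-s(t',t')
\]
is a coboundary. So the part of the Chern cocycle that comes from $B$ is no
obstruction.
\end{rmk}

\section{Application to modular forms}\label{sec:modular}

The description of the obstructions by cusp forms in \cite[Theorem 4.1]{Hof} has
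to be adjusted in the same way. For $v\in W_\CC$ put
\[
P(\lambda,v)=|\hlf{\lambda}{v}|^2-\frac{q(\lambda)q(v)}{n},\qquad
f_v(\tau)=\sum_{\lambda\in D'}P(\lambda,v)\,e\bigl(-q(\lambda)\tau\bigr)\,
\mathfrak{e}_{\lambda+D},
\]
where the $\mathfrak{e}_\nu$ form the standard basis of $\CC[D'/D]$. In
orthonormal coordinates, $P$ is annihilated by
$\sum_j\partial^2/\partial\lambda_j\partial\bar\lambda_j$, so it is harmonic and
homogeneous of degree two in $\lambda$. The theta series of a definite even
lattice of $\Z$-rank $2n$ with such a polynomial is a cusp form of weight $n+2$,
here for the dual of the Weil representation of $D$ \cite[Theorem 4.1]{Bor}.
Write $a_v(\nu,m)$ for the coefficient of $e(m\tau)\mathfrak{e}_\nu$ in $f_v$.

\begin{theorem}
The divisor $\HH$ in \eqref{eq:H} is torsion in $\Pic(\Gamma_\ell\backslash\Ue)$
if and only if
\[
\sum_{\beta\in\Lcal}\sum_{m<0}c(\beta,m)\,a_v(\pi(\beta),-m)=0
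\qquad\text{for all }v\in W_\CC .
\]
\end{theorem}

\begin{proof}
The sum equals $\sum_\lambda c_\lambda P(\lambda,v)=S(v,v)-r\,q(v)$. A hermitian
form is determined by its values on the diagonal, so Theorem \ref{thm:main}
applies.
\end{proof}

The polynomial used in \cite{Hof} is
$2(\Re\hlf{\lambda}{v})^2-q(\lambda)q(v)/n$, and $P$ is the mean of its values at
$v$ and $iv$. Hence the $f_v$ span a subspace of the space considered there. For
$n=1$ this subspace is zero, and every local Heegner divisor is torsion.

\subsection{Relationship to earlier work}\label{subsec:relation}
The setting, and the plan of reading off the class of a divisor from an explicit
product, are those of Bruinier and Freitag \cite{BF} and of Hofmann \cite{Hof}.
For necessity, \cite{Hof} uses the exponential sequence in group cohomology, a
vanishing statement for bilinear cocycles, a transgression argument credited to
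Freitag, and the computation of a Chern cocycle. Lemma \ref{lem:units}(ii)
replaces these four steps. For sufficiency, \cite{Hof} splits the automorphy
factor into several pieces and removes them one at a time, using the symmetry of
the coefficients and two families of trivial factors. With the normalized products, a single
exponential gives the invariant function.

The tools themselves are classical. Types are modelled on the factors of
automorphy in the Appell--Humbert theorem, and the proof of Lemma
\ref{lem:units}(ii) adapts the usual computation of the Riemann form of such a
factor \cite[\S2]{Mum}; the theorem itself is not used. Kudla \cite{Kud} relates
the products of \cite{BF} to Jacobi theta functions translated by torsion points.
Products of such functions also occur in the leading Fourier--Jacobi coefficients
of unitary Borcherds products \cite{BHKRY}.

Looijenga \cite[Section 6]{Loo} derives a necessary condition at the cusps for an
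arithmetic arrangement in a ball to be the divisor of an automorphic form. The
necessity in Theorem \ref{thm:main} is a local statement of the same kind, and we
claim no novelty for that idea. Finally, harmonic polynomials invariant under
$\lambda\mapsto e^{i\vartheta}\lambda$, such as $P$, are the ones that occur in
the description by Greer and Tayou \cite{GT} of special cycles on the toroidal
boundary.

\begin{thebibliography}{9}

\bibitem{Bor}
R.~E. Borcherds.
Automorphic forms with singularities on Grassmannians.
\emph{Invent. Math.} 132 (1998), 491--562.

\bibitem{BF}
J.~H. Bruinier and E.~Freitag.
Local Borcherds products.
\emph{Ann. Inst. Fourier} 51 (2001), 1--26.

\bibitem{BHKRY}
J.~H. Bruinier, B.~Howard, S.~Kudla, M.~Rapoport and T.~Yang.
Modularity of generating series of divisors on unitary Shimura varieties.
arXiv:1702.07812.

\bibitem{GT}
F.~Greer and S.~Tayou.
The cohomological Kudla conjecture for unitary Shimura varieties.
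arXiv:2507.13299.

\bibitem{Hof}
E.~Hofmann.
Local Borcherds products for unitary groups.
\emph{Nagoya Math. J.} (2019); arXiv:1605.01877.
Statements and numbers are quoted from the arXiv version, whose introduction is
Section~0.

\bibitem{Kud}
S.~Kudla.
Another product for a Borcherds form.
arXiv:1402.0443.

\bibitem{LM}
J.~Lepowsky and A.~Meurman.
An $E_8$-approach to the Leech lattice and the Conway group.
\emph{J. Algebra} 77 (1982), 484--504.

\bibitem{Loo}
E.~Looijenga.
Compactifications defined by arrangements, I: The ball quotient case.
\emph{Duke Math. J.} 118 (2003), 151--187.

\bibitem{Mum}
D.~Mumford.
\emph{Abelian Varieties}.
Oxford University Press, 1970.

\end{thebibliography}
\end{document}
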